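# Strongly Disordered Topological Systems under Aperiodic Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the bulk-edge correspondence of strongly disordered two-dimensional Floquet systems to drivings which are only uniformly recurrent in time. These include quasi-periodic drivings with arbitrary frequencies and Fibonacci pulse sequences. First we define bulk and edge indices in the first cohomology group of the hull of the driving and prove that they agree. They determine the pumped charge up to an error that is bounded for all times. Neither Floquet eigenstates nor a rate of spatial localization are assumed. Second, we find the exact obstruction that infinite degeneracy poses to this quantization. Finally, we show that every cohomology class occurs, and that quantization fails under natural weakenings of the hypotheses.

## 1 Introduction

Independent electrons on a periodically driven lattice may pump charge along an edge even when all bulk states are localized. The charge pumped per period is then an integer fixed by the bulk [2, 3]. For a Floquet operator with a spectral gap, this bulk-edge correspondence was proved in [4, 5]. Shapiro and Tauber [1] extended it to a mobility gap, as Elgart, Graf and Schenker [6] had done for static systems. Later work on static mobility gaps treats other symmetry classes, stability of the indices and the edge spectrum [7, 8, 9].

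All these results use the spectral theory of one operator, the Hamiltonian or the propagator over a period. No such operator on the lattice is available once a second, incommensurate frequency is present. The physics literature classifies quasi-periodic drivings by assuming a complete set of quasi-energy states, localized both in space and in frequency [10, 11]. Long-lived quantized responses have also been observed numerically for other aperiodic protocols [12]. The assumption of [10, 11] is stronger than absence of transport, since even a single driven spin may have no quasi-energy states [13]. We are not aware of a rigorous quantization theorem for the edge pump without periodicity.

The first result of this paper removes periodicity from [1, Theorem 2.1]. The integer index becomes a homotopy class of maps from the hull of the driving to the circle. The pumped charge equals the winding of such a map along the trajectory, up to a bounded error, and its variance is bounded too. For frequencies $\omega_1,\dots,\omega_r$ the charge is therefore $(n_1\omega_1+\dots+n_r\omega_r)T+O(1)$ with integers $n_j$. The localization hypothesis is weaker than that of [1] even in the periodic case. We only ask that all states be bound, and that boundedly many particles pass between separated cones.

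The second result removes the hypothesis on degeneracy. A compact group, in general non-abelian, takes the place of the Floquet operator. Quantization holds if and only if one explicit character of this group is trivial.

The last result concerns optimality. Every class is the index of some driving. The conclusion fails if uniform recurrence is weakened to ergodicity, if localization holds only on average, or if the number of exchanged particles is allowed to diverge, however slowly.

Several ideas are borrowed. The finite-time identity between bulk and edge comes from [5, 1], and the receding edge from [6]. Labelling rotation numbers by maps to the circle goes back to Schwartzman [14] and Johnson and Moser [15]. Locality with respect to cones, with compact instead of Hilbert–Schmidt blocks, is used by Chung and Shapiro [16]. Lemma 3.2 is an operator version of the Polyakov–Wiegmann formula [17], and Lemma A.1 is classical topological dynamics [18, 19].

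Section 2 states the results. Section 3 deals with finite times, Section 4 with long times, and Section 5 with the examples. Two general lemmas are proved in the appendix.

## 2 Setting and main results

Let $\mathcal H=\ell^2(\mathbb Z^2)\otimes\mathbb C^N$. We write $B_{xy}$ for the blocks of an operator, $\|\cdot\|_2$ for the Hilbert–Schmidt (HS) norm, and $\chi_\Gamma$ for the projection onto a set $\Gamma$ of sites. Also $|x|$ is the maximum norm and $\langle x\rangle=1+|x|$. Following [1], a norm-bounded family of operators is *weakly-local* if for some $\nu\ge0$ and every $m$
$$\|B_{xy}\|\le C_m\langle x-y\rangle^{-m}\langle y\rangle^{\nu},\tag{2.1}$$
with constants common to the family.

A driving consists of a continuous flow $(\theta,t)\mapsto\theta t$ on a compact metric space $\Theta$ and a Borel family of self-adjoint operators $H(\theta)$. Its propagator solves $i\dot U_\theta(t)=H(\theta t)U_\theta(t)$ with $U_\theta(0)=1$. We fix an initial point $\theta_0$, and omit the subscript when $\theta=\theta_0$.

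**Assumption 2.1.** (*Recurrence*) The flow is minimal, that is, every orbit is dense.

**Assumption 2.2.** (*Continuity*) If $\theta_n\to\theta$, then $H(\theta_nt)\to H(\theta t)$ strongly for almost every $t$.

**Assumption 2.3.** (*Locality*) The family $H(\theta)$ is weakly-local.

Periodic drivings have $\Theta=\mathbb R/\mathbb Z$. Quasi-periodic ones have $\Theta=\mathbb R^r/\mathbb Z^r$ and $\theta t=\theta+t\omega$, with rationally independent $\omega_j$. One may also apply finitely many piecewise continuous pulses of unit duration, in the order given by a point of a minimal subshift. Then $\Theta$ is the suspension of the subshift.

For continuous $\varphi:\Theta\to S^1$, let $w_\varphi(\theta,t)$ be the real function, continuous in $t$, with
$$\varphi(\theta t)=\varphi(\theta)e^{2\pi iw_\varphi(\theta,t)},\qquad w_\varphi(\theta,0)=0 .$$
Such maps, modulo those of the form $e^{2\pi if}$ with $f$ real and continuous, form the countable group $\check H^1(\Theta;\mathbb Z)$.

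**Definition 2.1.** (*Index*) A function $F$ on $[0,\infty)$ *has index* $[\varphi]\in\check H^1(\Theta;\mathbb Z)$ if $F(T)-w_\varphi(\theta_0,T)$ is bounded.

A *cone* is the set of sites whose direction, seen from $(-\frac12,-\frac12)$, lies in a given arc. Two cones are *separated* if their arcs are at positive distance.

**Definition 2.2.** (*Localized evolution*) A family of unitaries $(u(t))_{t\ge0}$ is *localized* if

1. the sets $\{u(t)\psi\}$ and $\{u(t)^*\psi\}$ are relatively compact for every $\psi\in\mathcal H$;
2. for all separated cones $\Gamma,\Gamma'$,
$$\sup_{t\ge0}\|\chi_\Gamma u(t)\chi_{\Gamma'}\|_2<\infty .\tag{2.2}$$

*Remark 2.1.* The square of the norm in (2.2) is the number of particles found in $\Gamma$ if $\Gamma'$ was initially filled. Between separated cones $|x-y|\ge c(\langle x\rangle+\langle y\rangle)$, so a weakly-local family of unitaries is localized. For stationary disorder it is enough, almost surely, that
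$$\sum_x|x|^2\,\mathbb E\sup_t\|u(t)_{x0}\|^2<\infty .$$
Indeed, only $O(|d|^2)$ pairs in $\Gamma\times\Gamma'$ have difference $d$.

**Definition 2.3.** (*Mobility gap*) An *effective Hamiltonian* is a strongly continuous, weakly-local family of self-adjoint operators with $A(\theta t)=U_\theta(t)A(\theta)U_\theta(t)^*$. The *relative evolution*
$$u_\theta(t)=U_\theta(t)e^{itA(\theta)}$$
is generated by $h=H-A$. The pair $(H,A)$ has a *mobility gap* if $u$ is localized. The driving is *completely localized* if this holds with $A=0$.

*Remark 2.2.* Consider a periodic driving with a mobility gap in the sense of [1], with the polynomial weights used in the proofs there. The logarithm $H_\lambda=i\log_\lambda U(1)$ is weakly-local [1, Corollary 3.4]. With $A(t)=U(t)H_\lambda U(t)^*$ the relative evolution is periodic, so Definition 2.3 holds. A completely localized system in the sense of [1] is also one in our sense.

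**The edge sample.** Let $\Lambda_j$ project onto $\{x_j\ge0\}$, and put $P=1-\Lambda_1$ and $Q=\Lambda_2$. A general *switch function* is a real function of $x_j$ that differs from $\Lambda_j$ at finitely many values. Let $\Pi_a$ project onto $\{x_1\ge-a\}$. The edge evolution $u_a$ is generated by
$$h_a(t)=\Pi_ah(\theta_0t)\Pi_a+B_a(t).$$
The boundary terms $B_a=\Pi_aB_a\Pi_a$ are self-adjoint and measurable in $t$. We require that they form a weakly-local family and tend strongly to zero as $a\to\infty$. Their time dependence is otherwise arbitrary, so noise at the edge is allowed.

Fill the strip $-a\le x_1<0$. The charge pumped into the upper half-plane has mean and variance
$$\mathcal P_a(T)=\operatorname{tr}P\big(u_a(T)^*Qu_a(T)-Q\big),\qquad \mathcal V_a(T)=\tfrac12\big\|[P,u_a(T)^*Qu_a(T)]\big\|_2^2 .$$

### 2.1 The relative construction

The bulk quantity is
$$W_\theta(T)=\int_0^T\operatorname{tr}\Big(\big(\Lambda_1-u_\theta(t)\Lambda_1u_\theta(t)^*\big)\,i[h(\theta t),\Lambda_2]\Big)\,dt .\tag{2.3}$$
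With $\delta_j=u^*[\Lambda_j,u]$ this is $\int\operatorname{tr}\delta_1\dot\delta_2$. On loops it thus equals the winding number $\frac12\int\operatorname{tr}(\delta_1\dot\delta_2-\delta_2\dot\delta_1)$ of [1, Section 4].

Suppose a unitary $g$ has HS blocks between separated cones. We shall see that the Fredholm determinant
$$\mathcal D(g)=\det\exp\big(2\pi i\,QgPg^*Q\big)\in S^1$$
exists. For a projection $E$ with such blocks, the *Chern number* $c(E)$ is the winding number of $s\mapsto\mathcal D(e^{2\pi isE})$ over $[0,1]$. It vanishes for finite rank, and it agrees with the Chern number in [1] for weakly-local $E$ (Lemma 3.3).

**Definition 2.4.** (*Sectors*) The *holonomy group* $K$ is the set of strong limits of $u(t_n)$ along sequences $t_n\ge0$ with $\theta_0t_n\to\theta_0$. In a mobility gap it is a compact group (Section 4). By the Peter–Weyl theorem,
$$\mathcal H=\bigoplus_\pi\mathbb C^{d_\pi}\otimes\mathcal H_\pi,\qquad k=\bigoplus_\pi k_\pi\otimes1\quad(k\in K),$$
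where the representations $k\mapsto k_\pi$ are irreducible and inequivalent. The summands are the *sectors*, and $E_\pi$ denotes the corresponding projections.

For a periodic driving the sectors are the eigenspaces of $u(1)$. In general their Chern numbers are defined by Lemma 4.2. The following is our main result.

**Theorem 2.1.** *Let Assumptions 2.1–2.3 hold and let $(H,A)$ have a mobility gap. Suppose that every infinite-dimensional sector has Chern number zero. Then:*

1. *$W$ has a unique index $\mathcal I\in\check H^1(\Theta;\mathbb Z)$. It depends neither on the switch functions nor on $\theta_0$.*
2. *The limit $\mathcal P(T)=\lim_{a\to\infty}\mathcal P_a(T)$ exists, is independent of the boundary terms, and has a unique index $\mathcal I_{\rm E}$. Moreover $\sup_T\lim_{a\to\infty}\mathcal V_a(T)<\infty$.*
3. *$\mathcal I=\mathcal I_{\rm E}$.*

*Remark 2.3.* For the periodic relative evolution of Remark 2.2, $K=\{1\}$ and $\mathcal I=W(1)\in\mathbb Z$. This is the index of [1, Theorem 2.1]. The loop used there runs $U(t)$ and $e^{itH_\lambda}$ one after the other instead of simultaneously. By Lemma 3.3 this homotopy does not change the winding number.

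*Remark 2.4.* As in [1], localization is a hypothesis. We do not prove it for generic aperiodic drivings. Nor do we know whether condition 1 of Definition 2.2 can be dropped.

**Corollary 2.2.** *Under the hypotheses of Theorem 2.1:*

1. *For a quasi-periodic driving there is a unique $n\in\mathbb Z^r$ with*
$$\mathcal P(T)=(n\cdot\omega)\,T+O(1).$$
*It is constant along any path of such systems for which $h^s(\theta)$ is jointly strongly continuous and the bounds (2.1) for $h^s$ and (2.2) are uniform in $s$.*
2. *For a pulse sequence there are finitely many words $v_i$ and integers $m_i$ with*
$$\mathcal P(n)=\sum_im_i\,\#\{\text{occurrences of }v_i\text{ among the first }n\text{ pulses}\}+O(1).$$

No Diophantine condition is needed in the first part. For the Fibonacci sequence all word frequencies lie in $\mathbb Z+\frac{\sqrt5-1}2\mathbb Z$, so the charge per pulse does too.

### 2.2 Infinitely degenerate sectors

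**Theorem 2.3.** *Let Assumptions 2.1–2.3 hold and let $(H,A)$ have a mobility gap. Then $c(E_\pi)$ is divisible by $d_\pi$ and vanishes for all but finitely many $\pi$. The function $W=\mathcal P$ has an index if and only if*
$$\xi(k):=\prod_\pi(\det k_\pi)^{c(E_\pi)/d_\pi}=1\qquad\text{for all }k\in K .$$
*In that case all conclusions of Theorem 2.1 hold.*

**Corollary 2.4.** *In the setting of Theorem 2.3:*

1. *For a periodic driving, $\mathcal P(T)=\rho T+O(1)$ with $e^{2\pi i\rho}=\prod_\lambda\lambda^{c(E_\lambda)}$. Here $E_\lambda$ are the eigenprojections of $u(1)$.*
2. *Suppose $(H,A')$ also has a mobility gap and $A'(\theta_0)$ commutes with $A(\theta_0)$. Then $A(\theta_0)-A'(\theta_0)=\sum_\lambda\lambda E_\lambda$ has pure point spectrum, and*
$$W(T)-W'(T)=\frac T{2\pi}\sum_\lambda\lambda\,c(E_\lambda)+O(1).$$

The second part replaces the independence of the branch cut in [1].

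### 2.3 Optimality

Here $A=0$. We call $\lim_TW(T)/T$ the *rate*. For a given flow and initial point, only countably many rates come from an index.

**Theorem 2.5.**

1. *For every minimal flow, every class in $\check H^1(\Theta;\mathbb Z)$ is the index of a continuous, finite-range, completely localized driving with one-dimensional sectors.*
2. *Let $\rho\ne0$ and let $f\ge1$ be increasing and unbounded. There is a static, exponentially local $H$ with simple pure point spectrum and rate $\rho$, such that $\|\chi_\Gamma U(t)\chi_{\Gamma'}\|_2=O(f(t))$ for all separated cones.*
3. *For every quasi-periodic flow with $r\ge2$ and every $\rho\in\mathbb R$, there is a continuous, exponentially local driving with rate $\rho$ such that*
$$\sup_t\int_\Theta\|U_\theta(t)_{xy}\|\,d\theta\le C\langle y\rangle e^{-c|x-y|}.\tag{2.4}$$
*Moreover $U_\theta(t)=Z(\theta t)Z(\theta)^*$ almost everywhere, for a measurable unitary-valued $Z$.*
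4. *For every $\rho\in[0,\frac12]$ there is a finite-range driving on the suspension of $\{0,1\}^{\mathbb Z}$ that satisfies Assumptions 2.2 and 2.3 and has the following property. For almost every sequence of fair coin tosses with a $1$ at time zero, it is completely localized, has $K=\{1\}$, and has rate $\rho$.*

## 3 Bulk-edge correspondence at finite times

This section uses neither recurrence nor localization. It applies to any weakly-local generator.

### 3.1 The pumped charge

We use two facts from [1, Sections 3.1 and 3.3]. First, weakly-local families are stable under sums, products and adjoints. Second, a product of weakly-local operators containing factors $[\Lambda_1,B]$ and $[\Lambda_2,B']$ is trace class. The lattice sum for its trace has a summable majorant depending only on the constants in (2.1). Here $[\Lambda_j,B]$ may be replaced by a finitely supported function of $x_j$.

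By Lemma A.2, propagators over bounded time intervals also form a weakly-local family.

**Lemma 3.1.** *For every $T$, $\lim_{a\to\infty}\mathcal P_a(T)=W(T)$.*

*Proof.* The operator $u_a$ is the identity outside the half-plane, so $P$ may be replaced by the strip projection $P\Pi_a$ in $\mathcal P_a$. The operator $P\Pi_a[h_a,Q]$ is trace class with zero diagonal. Differentiating and subtracting its trace gives
$$\mathcal P_a(T)=\int_0^T\operatorname{tr}\big((u_aPu_a^*-P)\,i[h_a,Q]\big)\,dt=\int_0^T\operatorname{tr}\big([\Lambda_1,u_a]u_a^*\,i[h_a,Q]\big)\,dt .$$
As $a\to\infty$, $h_a\to h$ strongly, and hence $u_a\to u$ strongly by Duhamel's formula. Dominated convergence yields (2.3). ∎

### 3.2 The determinant

Let $\mathfrak G$ be the set of unitaries $g$ such that $\chi_\Gamma g\chi_{\Gamma'}$ is HS for all separated cones. Convergence in $\mathfrak G$ means strong convergence together with HS convergence of these blocks. Countably many pairs of cones suffice, so this topology is metrizable.

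Given separated $\Gamma,\Gamma'$, choose an *intermediate* cone $\Gamma''$. This means that $\Gamma''$ is separated from $\Gamma$ and its complement is separated from $\Gamma'$. Then
$$\chi_\Gamma BB'\chi_{\Gamma'}=(\chi_\Gamma B\chi_{\Gamma''})B'\chi_{\Gamma'}+\chi_\Gamma B(\chi_{\Gamma''}^\perp B'\chi_{\Gamma'}).\tag{3.1}$$
Convergence in HS or trace norm survives multiplication by operators that converge strongly together with their adjoints. Hence $\mathfrak G$ is a topological group.

Within a weakly-local family of unitaries, strong convergence implies convergence in $\mathfrak G$, by dominated convergence. Thus $u_a(T)\to u(T)$ in $\mathfrak G$. By Assumption 2.2 and Duhamel's formula, $(\theta,t)\mapsto u_\theta(t)$ is continuous into $\mathfrak G$.

For projections $P',Q'$ with HS commutator, put $B=Q'P'Q'$ and
$$\tau(P',Q')=\det e^{2\pi iB}.$$
This exists because $B-B^2=|Q'^\perp[P',Q']|^2$ is trace class and $e^{2\pi iB}-1=(B-B^2)F(B)$ with $F$ entire. The same formulas show that $\tau$ is continuous when the projections converge strongly and their commutator converges in HS norm.

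The function $\tau$ is invariant under unitary conjugation and equals $1$ on commuting pairs. It is symmetric, since $Q'P'Q'$ and $P'Q'P'$ have the same nonzero eigenvalues. We also recall the standard identity
$$\det e^{2\pi iB'}=e^{2\pi i\operatorname{tr}(B'-B)}\det e^{2\pi iB}\qquad(B'-B\text{ trace class}).\tag{3.2}$$

**Lemma 3.2.** *The functions $\mathcal D(g)=\tau(gPg^*,Q)$ and $\|[gPg^*,Q]\|_2$ are continuous on $\mathfrak G$. There is a continuous $\beta:\mathfrak G\times\mathfrak G\to\mathbb R$, vanishing when either argument is $1$, with*
$$\mathcal D(gk)=\mathcal D(g)\mathcal D(k)\,e^{2\pi i\beta(g,k)} .\tag{3.3}$$
*It is bounded in terms of the HS norms of finitely many blocks of $g$ and $k$ between separated cones. If $g$ and $k$ have range at most $R\ge1$, then $|\beta(g,k)|\le CR^2$.*

*Proof.* Partition the plane into four right-angled cones centred on the half-axes, with projections $\chi_\uparrow,\chi_\downarrow,\chi_\leftarrow,\chi_\rightarrow$. For projections $P'=P+p$ and $Q'=Q+q$ set
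$$p^\circ=p-\chi_\uparrow p\chi_\uparrow-\chi_\downarrow p\chi_\downarrow,\qquad q^\circ=q-\chi_\leftarrow q\chi_\leftarrow-\chi_\rightarrow q\chi_\rightarrow .$$
Call the pair *admissible* if $p^\circ$ and $q^\circ$ are HS. Admissible pairs converge if the projections converge strongly and $p^\circ,q^\circ$ converge in HS norm.

The pair $(kPk^*,g^*Qg)$ is admissible and depends continuously on $(g,k)$. Indeed $p\chi_\rightarrow=k(Pk^*\chi_\rightarrow)$ and $p\chi_\leftarrow=-k(P^\perp k^*\chi_\leftarrow)$, while $\chi_\uparrow p\chi_\downarrow$ is controlled by (3.1). The same argument applies to $q$.

The operators $P'-p^\circ$ and $Q'-q^\circ$ are block diagonal, and on each of the four cones one of them is $0$ or $1$. They therefore commute, so that
$$[P',Q']=[p^\circ,Q']+[P'-p^\circ,q^\circ].$$
This commutator is HS and continuous on admissible pairs. Hence $\tau$ is continuous on them, which proves the first claim.

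Define
$$\beta(P',Q')=\sum_{i,j}\operatorname{tr}(\chi_ip\chi_jq\chi_i),$$
where $i,j$ run over the four cones. For $i\ne j$ both blocks are HS. For $i=j$ one of the two blocks is trace class; for instance $\chi_\rightarrow p\chi_\rightarrow=|p\chi_\rightarrow|^2$ and $\chi_\leftarrow p\chi_\leftarrow=-|p\chi_\leftarrow|^2$. So $\beta$ is real, continuous, and bounded in terms of $\|p^\circ\|_2$ and $\|q^\circ\|_2$. We claim that
$$\tau(P',Q')=\tau(P',Q)\,\tau(P,Q')\,e^{2\pi i\beta(P',Q')} .\tag{3.4}$$

Let $P_0$ and $Q_0$ be the spectral projections of $P'-p^\circ$ and $Q'-q^\circ$ for $(\frac12,\infty)$. Since $|\mathbf 1_{s>1/2}-s|\le2|s-s^2|$, the differences $P'-P_0$ and $Q'-Q_0$ are HS. For the pair $(P_0,Q_0)$ all three determinants equal $1$ and $\beta=0$, so (3.4) holds.

If the first projection is changed by a finite-rank operator $f$, both sides of (3.4) are multiplied by $e^{2\pi i\operatorname{tr}fQ'}$, by (3.2). By symmetry of $\tau$, finite-rank changes of the second projection also preserve (3.4).

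It remains to approximate. Take self-adjoint finite-rank $f_n\to P'-P_0$ in HS norm, and let $P_n$ be the spectral projection of $P_0+f_n$ for $(\frac12,\infty)$. The finite-dimensional space $\operatorname{ran}f_n+P_0\operatorname{ran}f_n$ reduces $P_0$ and $f_n$, so $P_n-P_0$ has finite rank. By the Riesz formula $P_n\to P'$ in HS norm. Doing the same for $Q'$ proves (3.4) by continuity.

Now (3.3) follows with $\beta(g,k)=\beta(kPk^*,g^*Qg)$. For range $R$, only sites within distance $O(R)$ of both axes contribute to $\beta$, which gives the last bound. ∎

**Lemma 3.3.** *We have $\mathcal D(u(T))=e^{2\pi iW(T)}$. Moreover $c(E)=0$ for $E$ of finite rank, and for weakly-local $E$*
$$c(E)=2\pi i\operatorname{tr}\big(E\Lambda_1E^\perp\Lambda_2E-E\Lambda_2E^\perp\Lambda_1E\big).$$

*Proof.* By symmetry of $\tau$ and (3.2),
$$\mathcal D(u_a(T))=\det\exp\big(2\pi i\,Pu_a(T)^*Qu_a(T)P\big)=e^{2\pi i\mathcal P_a(T)} .$$
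Let $a\to\infty$ and use Lemmas 3.1 and 3.2.

Put $g=e^{2\pi isE}$. If $E$ has finite rank, (3.2) gives $\mathcal D(g)=\exp\big(2\pi i\operatorname{tr}(gPg^*-P)Q\big)$. The exponent is periodic in $s$, so there is no winding.

If $E$ is weakly-local, $c(E)$ is given by (2.3) with $h=-2\pi E$ and $T=1$. The mean of $\Lambda_1-g\Lambda_1g^*$ over $s$ is $E\Lambda_1E^\perp+E^\perp\Lambda_1E$, and the formula follows. ∎

## 4 The localized case

We now assume a mobility gap. The plan is to correct the phase of $\mathcal D$ by a bounded amount, so that along the evolution it depends only on the point of $\Theta$.

By condition 1 of Definition 2.2, $\{u(t)\}_{t\ge0}$ is relatively compact in the unitary group with its strong topology. Lemma A.1 shows that
$$Y=\overline{\{(\theta_0t,u(t)):t\ge0\}}$$
is a compact minimal set for the flow $(\theta,g)t=(\theta t,u_\theta(t)g)$. It also shows that $K$ is a compact group and that every fibre of $Y\to\Theta$ is a coset $gK$. By Fatou's lemma, the bounds (2.2) hold for all unitaries occurring in $Y$.

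### 4.1 Two compactness lemmas

**Lemma 4.1.** *The map $Y\to\mathfrak G$, $(\theta,g)\mapsto g$, is continuous.*

*Proof.* Fix separated cones $\Gamma,\Gamma'$ and an intermediate cone $\Gamma''$. Let $\chi_{>R}$ project onto $\{|x|>R\}$. For $\varepsilon>0$ the sets
$$F_R=\{(\theta,g)\in Y:\ \|\chi_{\Gamma''}^\perp g\chi_{\Gamma'}\chi_{>R}\|_2\le\varepsilon\},\qquad R\in\mathbb N,$$
are closed and cover $Y$. By Baire's theorem some $F_R$ has interior points. By minimality and compactness there is $T_0$ such that every $(\theta,g)\in Y$ equals $(\theta',g')t$ with $(\theta',g')\in F_R$ and $0\le t\le T_0$.

For $R'\ge R$, (3.1) then gives
$$\|\chi_\Gamma g\chi_{\Gamma'}\chi_{>R'}\|_2\le\varepsilon+\big\|\big(\chi_\Gamma u_{\theta'}(t)\chi_{\Gamma''}g'\big)\chi_{>R'}\big\|_2 .$$
The operator in parentheses is an HS-continuous function on the compact set $Y\times[0,T_0]$. The last term thus tends to zero uniformly as $R'\to\infty$.

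Since $\varepsilon$ was arbitrary, $\chi_\Gamma g\chi_{\Gamma'}$ is a uniform HS limit of its restrictions to finitely many columns. Those restrictions are continuous. ∎

The group $K$ need not be connected. We enlarge it to the compact connected group
$$\widehat K=\Big\{\bigoplus_\pi l_\pi\otimes1:\ l_\pi\in U(d_\pi)\Big\}\cong\prod_\pi U(d_\pi),$$
on which the strong and product topologies agree.

**Lemma 4.2.** *$\widehat K$ is contained in $\mathfrak G$, and the inclusion is continuous.*

*Proof.* With $\Gamma,\Gamma',\Gamma''$ as above, let $B=\int_Kk\chi_{\Gamma''}k^*\,dk$ be the Haar average. Let $E$ be its spectral projection for $(\frac12,1]$. Then $E\le2B$ and $E^\perp\le2(1-B)$, so
$$\|E\chi_\Gamma\|_2^2\le2\int_K\|\chi_\Gamma k\chi_{\Gamma''}\|_2^2\,dk<\infty,\qquad\|E^\perp\chi_{\Gamma'}\|_2^2\le2\int_K\|\chi_{\Gamma'}k\chi_{\Gamma''}^\perp\|_2^2\,dk<\infty .$$
The projection $E$ commutes with $K$. By Schur's lemma it commutes with every $l\in\widehat K$. Therefore
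$$\chi_\Gamma l\chi_{\Gamma'}=(\chi_\Gamma E)\,l\chi_{\Gamma'}+\chi_\Gamma l\,(E^\perp\chi_{\Gamma'}),$$
which is HS and depends continuously on $l$. ∎

### 4.2 The index

Define continuous functions on $\mathfrak G$ by
$$b(g)=\int_{\widehat K}\beta(g,l)\,dl,\qquad\Phi(g)=\mathcal D(g)\,e^{2\pi ib(g)} .$$

**Lemma 4.3.** *The numbers $c(E_\pi)/d_\pi$ are integers, and only finitely many are nonzero. For $g\in\mathfrak G$ and $k\in\widehat K$,*
$$\Phi(gk)=\Phi(g)\,\xi(k).\tag{4.1}$$

*Proof.* Computing $\mathcal D(gkl)$ from (3.3) in two ways shows that
$$\beta(g,k)+\beta(gk,l)-\beta(g,kl)-\beta(k,l)$$
is an integer. It is continuous in $l\in\widehat K$ and vanishes at $l=1$. As $\widehat K$ is connected, it vanishes identically. Integrating over $l$ gives $\beta(g,k)+b(gk)=b(g)+b(k)$. With (3.3) this yields $\Phi(gk)=\Phi(g)\Phi(k)$.

In particular $\Phi$ is a continuous character of $\prod_\pi U(d_\pi)$. Every such character has the form $\prod_\pi(\det k_\pi)^{n_\pi}$ with finitely many nonzero integers $n_\pi$. Along the loop $e^{2\pi isE_\pi}$ it winds $n_\pi d_\pi$ times. Since $b$ is real and continuous, $\mathcal D$ winds equally often. Hence $n_\pi d_\pi=c(E_\pi)$. ∎

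*Proof of Theorems 2.1 and 2.3.* Lemma 3.1 gives $\mathcal P=W$ for all boundary terms. By Lemma 3.2, $\mathcal V_a(T)\to\frac12\|[u(T)Pu(T)^*,Q]\|_2^2$, which is bounded in $T$ by Lemma 4.1. An index is unique by the last part of Lemma A.1. The hypothesis of Theorem 2.1 gives $\xi=1$, by Lemma 3.3. It remains to prove the equivalence in Theorem 2.3 and the two independence statements.

*Sufficiency.* Let $\xi=1$ on $K$. By Lemma 4.1 and (4.1), the function $(\theta,g)\mapsto\Phi(g)$ is continuous on $Y$ and constant on fibres. Since $Y$ is compact, it descends to a continuous $\varphi:\Theta\to S^1$. For $(\theta,g)\in Y$, Lemmas 3.2 and 3.3 give
$$\varphi(\theta t)=\Phi(u_\theta(t)g)=\mathcal D(g)\exp2\pi i\big(W_\theta(t)+\beta(u_\theta(t),g)+b(u_\theta(t)g)\big).$$
By Lemma 4.1, the operators $g$, $u_\theta(t)g$ and hence $u_\theta(t)$ stay in a fixed compact subset of $\mathfrak G$. The last two terms in the exponent are therefore bounded, and
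$$\sup_{\theta,T}|W_\theta(T)-w_\varphi(\theta,T)|<\infty .\tag{4.2}$$
So $[\varphi]$ is the index for every initial point.

*Necessity.* Let $W$ have index $[\psi]$. The function $\Phi(g)\overline{\psi(\theta)}$ on $Y$ has bounded winding along the forward orbit of $(\theta_0,1)$. By Lemma A.1, applied to $Y$, it equals $e^{2\pi if}$ with $f$ real and continuous.

Fix $k\in K$. The continuous function $f(\theta,gk)-f(\theta,g)$ exponentiates to $\xi(k)$. Since $Y$ is connected, this function is a constant $\kappa$. Then $f(\theta,gk^n)-f(\theta,g)=n\kappa$ for all $n$. As $f$ is bounded, $\kappa=0$ and $\xi(k)=1$.

*Switch functions.* Add to $\Lambda_1$ a finitely supported function $S$ of $x_1$. Since $\operatorname{tr}S[h,\Lambda_2]=0$, the change in $W(T)$ is
$$-\operatorname{tr}S\big(u(T)^*\Lambda_2u(T)-\Lambda_2\big)=-\sum_{x,y}S(y)\big(\Lambda_2(x)-\Lambda_2(y)\big)\|u(T)_{xy}\|_2^2 .$$
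Each single row or column contributes a bounded amount. After discarding finitely many of them, $y$ lies in a narrow cone around a vertical half-axis, and $x$ lies outside the right-angled cone around that half-axis. The sum is thus bounded in $T$ by (2.2).

Adding a finitely supported function $S$ of $x_2$ to $\Lambda_2$ changes $W(T)$ by $\operatorname{tr}S(\Lambda_1-u(T)\Lambda_1u(T)^*)$. This is bounded for the same reason. Bounded changes do not affect the index. ∎

*Proof of Corollary 2.2.* On a torus, $\varphi(\theta)=e^{2\pi i(n\cdot\theta+f(\theta))}$ with $f$ real and continuous. This gives the formula, and $n$ is unique by rational independence.

For the stability claim, (3.3) and Lemma 3.3 give, by continuity in $T'$,
$$W_\theta(T+T')=W_\theta(T)+W_{\theta T}(T')+\beta\big(u_{\theta T}(T'),u_\theta(T)\big).$$
Each $u_\theta(t)$ equals $g'g^*$ with $g,g'$ occurring in $Y$. By (3.1) and Lemma 3.2, $|\beta|\le C$ uniformly in $s$. Integrating over $\theta$, iterating and using (4.2), we get
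$$\Big|\,n^s\cdot\omega-\frac1T\int_\Theta W^s_\theta(T)\,d\theta\Big|\le\frac CT .$$
The integral is continuous in $s$, so $n^s\cdot\omega$ is continuous. It takes countably many values and is therefore constant.

For a subshift $X$ with shift $\sigma$, the restriction of $\varphi$ to the totally disconnected set $X$ equals $e^{2\pi if}$ with $f$ continuous. Hence $w_\varphi(x,1)=f(\sigma x)-f(x)+m(x)$ with $m$ continuous and integer-valued. Such an $m$ depends on finitely many letters. Summing along the orbit proves the second part. ∎

*Proof of Corollary 2.4.* In the periodic case $u(t+1)=u(t)u(1)$ and $u(1)\in K$. By (4.1), $\Phi(u(t+1))=\Phi(u(t))\xi(u(1))$. So $W(t)+b(u(t))$ increases by the same amount $\rho$ over every period, and $e^{2\pi i\rho}=\xi(u(1))$.

For the second part let $B=A(\theta_0)-A'(\theta_0)$. Then $e^{itB}=u'(t)^*u(t)$ stays in a compact subset of $\mathfrak G$, so it is localized. Apply the results above to the static generator $-B$, with $\Theta$ a point. The sectors are the eigenspaces of $B$, and $\Phi(e^{itB})=\exp(it\sum_\lambda\lambda\,c(E_\lambda))$. Now use (3.3) for $u=u'e^{itB}$, where $\beta$ is bounded by compactness. ∎

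## 5 The optimality constructions

We first build loops which are trivial near a given site most of the time. They are variants of the model in [2].

Take $N=1$ and an even $L\ge2$. *Step $j$* acts on all pairs of columns $(i,i+1)$ with $i\equiv j\bmod L$. It first swaps $(i,y)\leftrightarrow(i+1,y)$ and then swaps $(i,y)\leftrightarrow(i+1,y-1)$, for all $y$. Each swap $\sigma$ equals $e^{-i\pi(\sigma-1)/2}$ and is produced by a smooth pulse. The net effect is to shift column $i$ up and column $i+1$ down by one site.

Let $Z_L(s)$ perform the steps $j=L/2,\dots,3L/2-1$, each in time $1/L$. All shifts cancel, so $Z_L$ is a smooth loop on $\mathbb R/\mathbb Z$. It has three properties.

- (a) $Z_L(s)$ has range at most $3$. Its generator has range $1$ and norm $O(L)$.
- (b) On a column $i\not\equiv L/2\bmod L$ it is the identity, except for a set of $s$ of measure $2/L$.
- (c) The continuous lift of $\frac1{2\pi i}\log\mathcal D(Z_L(s))$ equals $s+O(1)$, uniformly in $L$.

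For (c), omit on the half-plane the pair of columns which straddles the edge. The edge column is then shifted up once per loop, so $W(1)=1$ by Lemma 3.1. Moreover $Z_L(s)$ commutes with $\Lambda_1$ outside the step acting on the pair $(-1,0)$. Only that step contributes to (2.3), and its contribution is $O(1)$.

*Proof of Theorem 2.5.* **Part 1.** Replace a representative $\varphi$ by
$$\psi(\theta)=\varphi(\theta)\exp\Big(2\pi i\int_0^1w_\varphi(\theta,t)\,dt\Big),$$
rotated so that $\psi(\theta_0)=1$. The class is unchanged, and $\partial_tw_\psi(\theta,t)=w_\varphi(\theta t,1)$ is a continuous function of $\theta t$. Write $\psi=e^{2\pi is}$ with $s:\Theta\to\mathbb R/\mathbb Z$. For a bounded potential $V$ put
$$U(t)=Z_2(s(\theta_0t))\,e^{-itV}.$$
Its generator is a continuous finite-range function on $\Theta$, and $U$ is localized by (a). Since $V$ commutes with $P$, property (c) shows that the index is $[\psi]$.

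The group $K$ consists of diagonal operators. Suppose two sites $x,y$ lie in the same sector. Then the ratio of the corresponding diagonal entries of $Z_2(s(\theta))^*g$ descends from $Y$ to $\Theta$. So $(V_x-V_y)/2\pi$ is the rate of some class. Choosing $V$ so that its differences avoid this countable set makes all sectors one-dimensional.

**Part 2.** Let $E$ be an exponentially local projection with $c(E)=1$, such as a Chern band with $N=2$. Apply the Gram–Schmidt process to the columns of $E$ and of $E^\perp$. This gives an orthonormal basis $(\psi_j)$ of eigenvectors of $E$ with a common exponential decay rate. Put
$$H=-2\pi\rho E+\sum_j\lambda_j|\psi_j\rangle\langle\psi_j| ,$$
with distinct $\lambda_j>0$. If they decrease fast enough, $H$ is exponentially local, its spectrum is simple, and
$$F(t):=\sum_j\min(2,\lambda_jt)$$
is both $O(f(t))$ and $o(t)$.

The trace norm of $U(t)-e^{2\pi i\rho tE}$ is at most $F(t)$, which gives the bound between cones. By (3.2) and Lemma 3.3, $W(T)=\rho T+O(1+F(T))$.

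**Part 3.** The group $\mathbb Z^r\cdot\omega$ is dense. Choose nonzero $n_j\in\mathbb Z^r$ with $\sum_{j\ge1}n_j\cdot\omega=\rho$ and $|n_j\cdot\omega|\le e^{-e^j}$ for $j\ge2$. Let
$$Z^{(k)}(\theta)=Z_2(n_1\cdot\theta)\,Z_4(n_2\cdot\theta)\cdots Z_{2^k}(n_k\cdot\theta),\qquad U^{(k)}_\theta(t)=Z^{(k)}(\theta t)Z^{(k)}(\theta)^* ,$$
and let $H^{(k)}$ be the generator. By (a), $H^{(k)}-H^{(k-1)}$ has range at most $6k$ and norm $O(2^k|n_k\cdot\omega|)$. Consider the Banach algebra norm
$$\sum_de^{|d|}\sup_y\|B_{y+d,y}\| .$$
In this norm $H^{(k)}$ converges uniformly in $\theta$ to a continuous $H$, with error $O(e^{-e^k})$.

The integrand of (2.3) is a bounded trilinear form in $u,u^*,h$ for this norm. Duhamel's formula thus gives $|W_\theta(T)-W^{(k)}_\theta(T)|\le Ce^{CT-e^k}$. By (c) and $k$ applications of Lemma 3.2,
$$W^{(k)}_\theta(T)=T\sum_{j\le k}n_j\cdot\omega+O(k^3).$$
Taking $k=\lceil2\log T\rceil$ gives $W_\theta(T)=\rho T+O(\log^3T)$.

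To prove (2.4), fix $y$ and $l\ge1$. The vector $Z^{(l)}(\theta)^*\delta_y$ is supported in the square of radius $3l$ about $y$. Suppose all factors with $j>l$ are the identity on this square, both at $\theta$ and at $\theta t$. Then $U_\theta(t)\delta_y$ is supported within distance $6l$ of $y$.

If $2^l>|y|+3l$, property (b) shows that the supposition fails only on a set of measure $O(l2^{-l})$. Otherwise we use $1\le(|y|+3l)2^{-l}$. Taking $l$ maximal with $6l<|x-y|$ proves (2.4); for $|x-y|\le6$ it is trivial.

By the same estimate and the Borel–Cantelli lemma, $Z^{(k)}(\theta)\delta_y$ and $Z^{(k)}(\theta)^*\delta_y$ are eventually constant in $k$ for almost every $\theta$. The limit defines $Z$.

**Part 4.** Fix $J\subset\{1,2,\dots\}$. Between two consecutive $1$'s at distance $j\in J$, run the loop $Z_2$ once, at speed $1/j$. Set $H=0$ at all other times. Assumption 2.2 holds because $\|H\|=O(1/j)$ on a block of length $j$.

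The evolution has range at most $3$ and returns to the identity at every letter $1$. It is therefore localized, with $K=\{1\}$. By (c) and the law of large numbers, the rate is $\sum_{j\in J}2^{-j-1}$. This can be any number in $[0,\frac12]$. ∎

In Part 1, $V$ may be replaced by any continuous on-site driving with any $N$. The sector projections are then on-site, so their Chern numbers vanish. Theorem 2.1 thus also covers systems, built from the spins of [13], which have no quasi-energy states at all.

## A Appendix

### A.1 Cocycles over minimal flows

**Lemma A.1.** *Let $X$ be a compact metric minimal flow and $G$ a metrizable topological group. Let $v:X\times\mathbb R\to G$ be continuous with $v(x,t+s)=v(xs,t)v(x,s)$, and suppose $\{v(x_0,t)\}_{t\ge0}$ is relatively compact. Then*
$$Y=\overline{\{(x_0t,v(x_0,t)):t\ge0\}}$$
*is minimal for the flow $(x,g)t=(xt,v(x,t)g)$. Its fibre over $x_0$ is a compact group $K$, and every fibre is a coset $gK$.*

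*In particular, if $\varphi:X\to S^1$ is continuous and $w_\varphi(x_0,t)$ is bounded for $t\ge0$, then $\varphi=e^{2\pi if}$ with $f$ real and continuous.*

*Proof.* The forward limit set of $(x_0,1)$ is nonempty, compact and invariant. It contains a minimal set $Y_0$, which projects onto $X$ and so contains a point $(x_0,g)$. Right translations commute with the flow. Hence $Y_0g^{-1}$ is a compact minimal set containing $(x_0,1)$, and it equals $Y$.

Let $K=\{k:Yk=Y\}$, which is a group. If $(x,g)$ and $(x,g')$ lie in $Y$, the minimal set $Yg^{-1}g'$ meets $Y$ and so equals it. Thus the fibres are cosets of $K$, and the fibre over $x_0$ is $K$.

For $G=\mathbb R$ and $v=w_\varphi$ the compact group $K$ is trivial. Then $Y$ is the graph of a continuous $f$ with $w_\varphi(x,t)=f(xt)-f(x)$. The function $\varphi e^{-2\pi if}$ is invariant, hence constant, and the constant can be absorbed in $f$. ∎

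### A.2 Propagators of weakly-local generators

**Lemma A.2.** *The propagators of a weakly-local family of generators, over time intervals of bounded length, form a weakly-local family.*

*Proof.* Let $h_1,\dots,h_n$ belong to the family, with norms at most $M$. For $d=|x-y|\ge1$, let $\chi_j$ project onto $\{z:|z-y|\le jd/2n\}$. Telescoping and (2.1) give, for every $m$,
$$\|(h_n\cdots h_1)_{xy}\|\le M^{n-1}\sum_{j=1}^n\|\chi_j^\perp h_j\chi_{j-1}\|\le C_m\,nM^{n-1}\langle y\rangle^\nu(1+d)^{\nu+2}(2n/d)^m .$$
In the Dyson series these bounds are summed against $T^n/n!$, and the sum converges for every $m$. ∎
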